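\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ttree}[1]{\ensuremath{\langle #1 \rangle}}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\score}{score}

\title{{\bf Drawing Tanglegrams in Subexponential Time:\\
{\Large Binary Trees and Arbitrary Trees}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tanglegram} shows two rooted trees on the same $n$ leaf labels, each drawn without crossings, with line segments joining equal labels. Finding a tanglegram in which these segments have at most $k$ crossings is NP-hard. The fixed-parameter algorithms published so far take time exponential in~$k$, even for binary trees.

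We solve the problem in $2^{O(\sqrt k)}n^3$ time for all pairs of binary trees, whatever their shape. Replacing $O(\sqrt k)$ by $o(\sqrt k)$ would give a subexponential algorithm for \textsc{3Sat}. For trees of unbounded degree we obtain a running time of $2^{O(\sqrt k\log k)}n^{O(1)}$. This bound also holds if the leaves are joined by an arbitrary bipartite graph. It thus extends the recent subexponential bound for two-layer crossing minimization to drawings in which both layers are constrained by hierarchies. Both algorithms are deterministic.
\end{abstract}

\section{Introduction}

Two hierarchies over the same objects are often compared by drawing them face to face and joining the two copies of each object. The resulting picture is a \emph{tanglegram}~\cite{Pag02}. Biologists use it for evolutionary trees, which tend to be binary but may be very unbalanced. Software engineers use it for decompositions of a program, whose nodes may have many children~\cite{HvW08}. The only freedom in such a picture is the order of the children at each node, and one wants to use it to avoid crossings. Similar trees admit pictures with few crossings, so the number of crossings is the natural parameter for exact algorithms.

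Let $S$ and $T$ be rooted trees in which every inner node has at least two children. We identify the leaves of each tree with the same set $X$ of $n\ge2$ \emph{labels}. The \emph{cluster} $L(u)\subseteq X$ of a node $u$ is the set of leaves below~$u$, and $\lca$ denotes the lowest common ancestor. An \emph{order} is a bijection from $X$ to the set $\{1,\dots,n\}$ of \emph{positions}. An \emph{interval} of an order is a set of labels with consecutive positions. An order is \emph{compatible} with a tree if all clusters of the tree are intervals. Two labels \emph{cross} in a pair $(\sigma,\tau)$ of orders if $\sigma$ and $\tau$ rank them differently, and $\cross(\sigma,\tau)$ counts these pairs. Note that $\cross$ satisfies the triangle inequality and that $|\sigma(a)-\tau(a)|\le\cross(\sigma,\tau)$ for every label~$a$.

\smallskip
\noindent\textbf{Tanglegram Layout Problem (TL).}
A \emph{layout} of $\ttree{S,T}$ is a pair $(\sigma,\tau)$ of orders, with $\sigma$ compatible with $S$ and $\tau$ compatible with~$T$. Find a layout that minimizes $\cross(\sigma,\tau)$.
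\smallskip

We speak of \emph{binary TL} if both trees are binary. In the parameterized version we are also given an integer~$k$, and we may report failure if every layout has more than $k$ crossings. Our algorithms return an optimal layout otherwise, so we can assume that $k\ge2$.

\paragraph{Related problems.}
In two-sided crossing minimization (2SCM), the two sides of a bipartite graph have to be ordered on two parallel lines. This is the special case of TL with trees of height two, whose leaves are the edges of the graph. If one side is fixed, the problem can be solved in $O(k2^{\sqrt{2k}}+n)$ time~\cite{KT15}. Subexponential algorithms are also known for the closely related feedback arc set problem in tournaments~\cite{ALS09,FP13}. Whether 2SCM itself has such an algorithm was open for a decade, until Fomin et al.~\cite{FGI+25} obtained the running time $2^{O(\sqrt k\log k)}+nk^{O(1)}$. Their algorithm applies a polynomial kernel and then guesses separators of the unknown drawing. Firbas et al.~\cite{FGMN26} consider two-layer drawings with a tree on one layer, but they minimize vertex splits instead of crossings.

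\paragraph{Previous work.}
Fernau et al.~\cite{FKP05} proved that binary TL is NP-hard and solved it in $c^kn^{O(1)}$ time for a large constant~$c$. Buchin et al.~\cite{BBB+12}, whose paper is our starting point, obtained $O(4^kn^2)$ time and a 2-approximation for complete binary trees. They also showed that a constant-factor approximation for all binary trees would yield one for \textsc{MinUncut}. That task is NP-hard under the Unique Games Conjecture and, according to a recent preprint~\cite{Ope26}, without it. B\"ocker et al.~\cite{BHTW09} solved binary TL in $O(2^kn^4)$ time by viewing it as a \textsc{Balanced Subgraph} problem. With the edge bipartization algorithm of Pilipczuk et al.~\cite{PPW19}, the base becomes $1.977$. For trees of higher degree, Venkatachalam et al.~\cite{VASG10} proved fixed-parameter tractability by a reduction to the crossing number of graphs, which can be computed in $2^{O(k\log k)}n$ time~\cite{LPS+25}. Bansal et al.~\cite{BCEF09} and Baumann et al.~\cite{BBL10} studied \emph{generalized TL}, where the leaves are joined by any bipartite graph.

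\paragraph{Our results.}
We begin with a short reduction that shows what one can hope for, see Section~\ref{sec:complexity}. A $2^{o(\sqrt k)}n^{O(1)}$-time algorithm for binary TL would solve \textsc{MaxCut} on $m$ edges in $2^{o(m)}$ time.

Our first main result is an algorithm for binary TL that runs in $2^{O(\sqrt k)}n^3$ time, see Section~\ref{sec:binary}. Like B\"ocker et al., we work with a system of parity constraints. Its graph can have treewidth $\Omega(n)$ even if there is a layout without crossings, so small separators are not available. We show instead that every cluster of $S$ defines a separator that has only $2^{O(\sqrt k)}$ cheap assignments, no matter how large it is.

Our second main result is an algorithm for arbitrary trees that runs in $2^{O(\sqrt k\log k)}n^{O(1)}$ time, see Section~\ref{sec:general}. It covers generalized TL. For the special case 2SCM it has the same exponential dependence on $k$ as the algorithm of Fomin et al., with a larger polynomial factor, and it needs no kernel.

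We use several known ideas. Dynamic programming over cuts, guided by matchings across the cuts, underlies maximum matching width~\cite{Vat12}. Fomin and Pilipczuk~\cite{FP13} count small cuts of semicomplete digraphs by integer partitions, much as we do in Lemma~\ref{lem:half}. Lemma~\ref{lem:family} guesses a cut of a two-layer drawing and recovers its sides by connectivity, as in~\cite{FGI+25}. Finally, we use the fact that the leaf orders of a tree correspond to shortest tours in its metric; see, for example,~\cite{KG00}.

\section{Complexity}\label{sec:complexity}

A layout has fewer than $n^2/2$ crossings. Hence it suffices to encode a hard problem with a linear number of leaves. We obtain the answer as the difference of two optima, which spares us from computing the crossings between gadgets.

\begin{theorem}\label{thm:lower}
Suppose that, for a non-decreasing function $f$, one can decide in $f(k)n^{O(1)}$ time whether two binary trees have a layout with at most $k$ crossings. Then \textsc{MaxCut} on loopless multigraphs with $m$ edges can be solved in $f(8m^2)m^{O(1)}$ time.
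\end{theorem}

\begin{proof}
Let $(V,E)$ be the graph, without isolated vertices. It has $2m$ \emph{incidences} $i=(v,e)$, where $v$ is an endpoint of~$e$. Our $4m$ labels are the pairs $(i,\beta)$ with $\beta\in\{0,1\}$. Let $s$ assign a bit to each incidence.

To build $S$, take any binary tree with leaf set~$V$. Give each $v\in V$ two subtrees, numbered $0$ and $1$, each a binary tree whose leaves are the incidences of~$v$. Leaf $i$ of subtree $\beta$ gets the label $(i,\beta)$. Build $T_s$ in the same way from a binary tree with leaf set $E$, except that leaf $i$ of subtree $\beta$ gets the label $(i,\beta\oplus s(i))$. The shape of $T_s$ does not depend on~$s$.

In a layout, let $x_v$ and $y_e$ be the numbers of the subtrees that come first at $v$ and at~$e$. Let $\xi$ denote the choices at all other nodes. The two labels of $i=(v,e)$ cross if and only if $x_v\ne y_e\oplus s(i)$.

Now take incidences $i\neq j$ and the four pairs formed by a label of $i$ and a label of~$j$. If $i$ and $j$ share neither their vertex nor their edge, $\xi$ decides whether these pairs cross. Suppose that they share the vertex~$v$. In $\tau$, both labels of $i$ lie on the same side of both labels of $j$, and $\xi$ determines this side. Of the two pairs that use different subtrees of $v$, exactly one crosses. Whether the pair within a given subtree of $v$ crosses is decided by~$\xi$. The same argument, with the trees exchanged, applies if $i$ and $j$ share their edge. So the number of crossings is
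\[
g(\xi)+\bigl|\{i=(v,e) : x_v\ne y_e\oplus s(i)\}\bigr|,
\]
where $g$ does not depend on~$s$.

For $s\equiv0$ the optimum is $\min g$. Next let $s$ give different bits to the two incidences of every edge. With the best choice of $y_e$, an edge $e=uv$ contributes $0$ if $x_u\ne x_v$ and $1$ otherwise. Thus the two optima differ by the minimum number of uncut edges. Both are smaller than $8m^2$, so we find them by trying all values of~$k$.
\end{proof}

The standard reductions turn a \textsc{3Sat} formula with $m$ clauses into a \textsc{MaxCut} instance with $O(m)$ edges~\cite[Chapter~9]{Pap94}. Hence $f(k)=2^{o(\sqrt k)}$ would solve \textsc{3Sat} in $2^{o(m)}$ time, contrary to the Exponential Time Hypothesis~\cite{IPZ01}. Likewise, $f(k)=2^{O(k^{1/2-\varepsilon})}$ with $0<\varepsilon<1/2$ would solve it in $2^{O(m^{1-2\varepsilon})}$ time.

\section{Algorithm for Binary Trees}\label{sec:binary}

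We first record the fact that is responsible for the square root in both algorithms. With respect to a set $I\subseteq X$, a set of labels is \emph{inside} if it is contained in $I$, \emph{outside} if it is disjoint from $I$, and \emph{mixed} otherwise. We use the same words for a node, referring to its cluster.

\begin{lemma}\label{lem:sqrt}
Let $\pi$ and $\pi'$ be orders with $\cross(\pi,\pi')\le d$, and let $I=\pi^{-1}([l,r])$. Call a label \emph{displaced} if it belongs to exactly one of $I$ and $\pi'^{-1}([l,r])$.
\begin{enumerate}
\item[(a)] At most $4\sqrt d$ labels are displaced.
\item[(b)] Among pairwise disjoint intervals of $\pi'$, at most $4\sqrt d+2$ are mixed with respect to~$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $P'$ consist of the first $p$ labels of $\pi$ and $\pi'$, respectively. The sets $P\setminus P'$ and $P'\setminus P$ have equal size, and each label of one crosses each label of the other. So this size is at most $\sqrt d$. Taking $p=l-1$ and $p=r$ gives~(a). A mixed interval of $\pi'$ without displaced labels occupies both positions $l-1,l$ or both positions $r,r+1$. This gives~(b).
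\end{proof}

From now on we write $q=4\sqrt k+2$ and assume that an optimal layout $(\sigma,\tau)$ has at most $k$ crossings. All our size bounds are proved under this assumption. The algorithms report failure if they exceed the resulting time bound or do not end with a layout that has at most $k$ crossings.

Let $S$ and $T$ be binary, and fix any initial layout. We regard each inner node as a Boolean variable that tells whether its children are exchanged. As observed by Buchin et al.~\cite{BBB+12}, whether two labels $a$ and $b$ cross depends only on the sum modulo~2 of the variables $\lca_S(a,b)$ and $\lca_T(a,b)$. The \emph{constraint graph} $H$ is the bipartite multigraph that has one edge between these two variables for each pair $\{a,b\}$. An assignment \emph{violates} this edge if it makes $a$ and $b$ cross.

The following example is instructive. Let the clusters of the inner nodes be the sets $\{1,\dots,j\}$ in $S$ and the sets $\{i,\dots,n\}$ in~$T$. There is a layout without crossings, yet $H$ is a \emph{half graph}: for $m=n-1$, it has vertices $u_1,\dots,u_m,w_1,\dots,w_m$ and the edges $u_jw_i$ with $j\le i$. Half graphs have large treewidth, but they have few small cuts.

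\begin{lemma}\label{lem:half}
For $d\ge1$, a half graph has $2^{O(\sqrt d)}$ black--white vertex colorings with at most $d$ bichromatic edges. The bound does not depend on~$m$.
\end{lemma}

\begin{proof}
Let $h=\lfloor m/2\rfloor$. If $h<2\sqrt d$, there are only $2^{O(\sqrt d)}$ colorings altogether. Otherwise consider $U=\{u_1,\dots,u_h\}$ and $W=\{w_{m-h+1},\dots,w_m\}$, which induce a complete bipartite graph. At the cost of a factor of~2, assume that at least half of $U$ is white. Then $W$ has at most $2d/h\le\sqrt d\le h/2$ black vertices. So at least half of $W$ is white, and $U$ has at most $\sqrt d$ black vertices, too.

The vertex $w_i$ has $\min(i,h)\ge i/3$ neighbors in~$U$. If $i\ge6\sqrt d$, at least $i/6$ of them are white. Hence the indices $i\ge6\sqrt d$ of black vertices $w_i$ add up to at most $6d$. With $\lambda=1/\sqrt N$, the number of sets of positive integers with sum at most $N$ is at most
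\[
e^{\lambda N}\prod_{i\ge1}(1+e^{-\lambda i})\le e^{\lambda N+1/\lambda}=e^{2\sqrt N}.
\]
Thus the vertices $w_i$ can be colored in $2^{O(\sqrt d)}$ ways. The same holds for the vertices $u_j$, with $m+1-j$ in the role of~$i$.
\end{proof}

\paragraph{Subproblems.}
Our algorithm processes $S$ bottom-up. For a node $v$ of $S$, let $D_v$ consist of
\begin{itemize}
\item the inner nodes of the subtree of $S$ rooted at $v$, and
\item the inner nodes of $T$ both of whose children meet $L(v)$, with at least one child inside $L(v)$.
\end{itemize}
For a leaf, $D_v$ is empty, and for the root it contains all variables. The sets grow along each path towards the root. If $L(v)$ and $L(v')$ are disjoint, then so are $D_v$ and $D_{v'}$, because a child inside $L(v')$ does not meet $L(v)$.

The nodes of $T$ that are mixed with respect to $L(v)$ are closed under taking ancestors. The \emph{minimal} mixed nodes have disjoint clusters, so by Lemma~\ref{lem:sqrt}(b) there are at most $q$ of them. Consequently there are at most $q$ \emph{forks}, that is, nodes with two mixed children.

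\begin{lemma}\label{lem:new}
If $v$ has children $v_1$ and $v_2$, then $|D_v\setminus(D_{v_1}\cup D_{v_2})|\le4q+1$.
\end{lemma}

\begin{proof}
The only node of $S$ in this set is~$v$. Let $w$ be a node of $T$ in it, and let $A$ and $B$ be the clusters of its children, where $A\subseteq L(v)$. If $A\subseteq L(v_i)$ for some $i$, then $B$ is outside $L(v_i)$ since $w\notin D_{v_i}$. So $w$ is a minimal mixed node for $L(v_i)$. Otherwise $A$ is mixed for both $L(v_1)$ and $L(v_2)$. Choose $i$ such that $B$ meets $L(v_i)$. As $w\notin D_{v_i}$, the set $B$ is not inside $L(v_i)$. So $w$ is a fork for $L(v_i)$.
\end{proof}

The next lemma is the core of the algorithm. It rests on the fact that, apart from $O(\sqrt k)$ variables, the interface of $D_v$ is covered by two half graphs.

\begin{lemma}\label{lem:list}
For each node $v$ of $S$ we can compute, in $2^{O(\sqrt k)}n^2$ time, a set $C_v$ of variables and a list $\mathcal L_v$ of $2^{O(\sqrt k)}$ assignments of $C_v$ such that
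\begin{enumerate}
\item[(a)] every edge of $H$ with exactly one endpoint in $D_v$ has an endpoint in $C_v$, and
\item[(b)] the restriction of every optimal assignment to $C_v$ occurs in $\mathcal L_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=L(v)$. Consider an edge $uw$ of $H$ with exactly one endpoint in $D_v$, where $u$ is a node of $S$ and $w$ a node of~$T$. If $u\in D_v$, both labels of the edge lie in~$I$. Then both children of $w$ meet $I$ and neither is inside $I$, so $w$ is a fork. If $w\in D_v$, then one label $a$ lies in a child of $w$ that is inside $I$, and the other label $c$ is not in~$I$. Let $M$ be a maximal matching among the edges of this second kind. Let $C_v$ consist of the forks and the vertex set $V(M)$ of~$M$. Then (a) holds.

For $M'\subseteq M$, call an assignment of $V(M')$ \emph{cheap} if it violates at most $k$ edges of $H$ with both endpoints in $V(M')$. We claim that there are $2^{O(\sqrt k)}$ cheap assignments.

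Write the edges of $M'$ as $u_iw_i$, with labels $a_i\in I$ and $c_i\notin I$. The label $a_i$ determines $w_i$, which is its lowest mixed ancestor in~$T$. The label $c_i$ determines $u_i=\lca_S(v,c_i)$. So all these labels are distinct. Let $[l,r]$ be the positions of $I$ in $\sigma$, and apply Lemma~\ref{lem:sqrt}(a) to $\sigma$ and~$\tau$. At most $4\sqrt k$ edges of $M'$ have a displaced label, and their endpoints have at most $2^{8\sqrt k}$ assignments. For each other edge we have $\tau(a_i)\in[l,r]$ and $\tau(c_i)\notin[l,r]$. Thus, in $\tau$, the cluster of $w_i$ occupies both positions $l-1,l$ or both positions $r,r+1$. So these edges fall into two groups, and the nodes $w_i$ of a group lie on a single path to the root of~$T$.

Number the edges of one group such that $w_1,w_2,\dots$ ascend this path. For $j<i$, the node $w_j$ is mixed, so it does not lie below the child of $w_i$ that is inside~$I$. Hence, for all $j\le i$,
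\[
\lca_T(a_i,c_j)=w_i\qquad\text{and}\qquad\lca_S(a_i,c_j)=u_j.
\]
That is, $H$ contains a half graph on the endpoints of the group. Given a cheap assignment, color a variable black if its value differs from its value in $(\sigma,\tau)$. A bichromatic edge is violated by exactly one of the two assignments, so the half graph has at most $2k$ such edges. Lemma~\ref{lem:half}, applied to both groups, proves the claim.

We list the cheap assignments of $V(M)$ by adding the edges of $M$ one at a time. In each step we extend every assignment in all four ways and drop those that are no longer cheap. By the claim, all intermediate lists have size $2^{O(\sqrt k)}$. If we tabulate in advance the number of edges of each parity between any two variables, which takes $O(n^2)$ time, then an extension takes $O(n)$ time. Finally, we obtain $\mathcal L_v$ by combining the cheap assignments of $V(M)$ with all assignments of the at most $q$ forks. Optimal assignments restrict to cheap ones, which gives~(b).
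\end{proof}

\paragraph{Dynamic program.}
For each node $v$ of $S$ we compute a table $\mathcal A_v$ of assignments of~$D_v$. The table of a leaf holds the empty assignment. For an inner node $v$ with children $v_1$ and $v_2$, a \emph{candidate} consists of an entry of $\mathcal A_{v_1}$, an entry of $\mathcal A_{v_2}$, and any values for the remaining variables of~$D_v$. For each $\beta\in\mathcal L_v$ we consider the candidates $\alpha$ that agree with $\beta$ on $D_v\cap C_v$. If there are any, we store one for which $\alpha\cup\beta$ violates the fewest edges with both endpoints in $D_v\cup C_v$. At the root we return the best entry.

\begin{theorem}\label{thm:binary}
There is a deterministic $2^{O(\sqrt k)}n^3$-time algorithm that, given two binary trees with $n$ leaves each, finds an optimal layout or correctly reports that every layout has more than $k$ crossings.
\end{theorem}

\begin{proof}
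Each table has at most $|\mathcal L_v|=2^{O(\sqrt k)}$ entries. By Lemma~\ref{lem:new}, each node has $2^{O(\sqrt k)}$ candidates. Evaluating a pair $(\alpha,\beta)$ takes $O(n^2)$ time. This gives the time bound.

Call a node \emph{active} if it has been processed but its parent has not. We show that there is always an optimal assignment $x$ whose restriction to $D_u$ lies in $\mathcal A_u$ for all active nodes~$u$. Initially the leaves are active, and this is trivial. When we process $v$, the restriction of $x$ to $D_v$ is a candidate, and its restriction $\beta$ to $C_v$ lies in $\mathcal L_v$. Let $\alpha$ be the candidate stored for $\beta$, and overwrite $x$ with $\alpha$ on~$D_v$. Only variables in $D_v\setminus C_v$ change. By Lemma~\ref{lem:list}(a), all edges at these variables have both endpoints in $D_v\cup C_v$. So $x$ remains optimal, by the choice of~$\alpha$. The sets $D_u$ of the other active nodes are disjoint from $D_v$ and are not affected. In the end, the table of the root contains an optimal assignment.
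\end{proof}

\section{Algorithm for Arbitrary Trees}\label{sec:general}

Nodes of high degree cause two difficulties. First, the clusters of $S$ no longer tell us how to assemble a solution two parts at a time. We will compute a family of $k^{O(\sqrt k)}n^{O(1)}$ sets of labels that can take their place. These sets are only approximately intervals of an optimal layout. Second, a layout is no longer described by independent bits. We will therefore optimize over all pairs of orders and enforce compatibility through the objective function.

\paragraph{Preprocessing.}
Let $v$ and $w$ be inner nodes of $S$ and $T$, respectively, and let $Y=L(v)\cap L(w)$. We define a bipartite graph $G(v,w)$. Its \emph{$S$-vertices} are the children of $v$ that meet $Y$, and its \emph{$T$-vertices} are the children of $w$ that meet~$Y$. We treat vertices as sets of labels, and we join an $S$-vertex and a $T$-vertex if they intersect. A vertex is \emph{open} if it is not contained in~$Y$. A connected component is \emph{closed} if it has no open vertex. In a closed component, the $S$-vertices and the $T$-vertices have the same union.

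\begin{lemma}\label{lem:components}
In polynomial time we can add clusters to $S$ and $T$, without changing the optimum, such that every graph $G(v,w)$ has at most $2q$ open vertices and at most $2q+2$ components.
\end{lemma}

\begin{proof}
Suppose that some $G(v,w)$ has at least three closed components, and let $K$ be the set of labels in two of them. Then $K$ is a union of at least two, but not all, children of $v$, and the same holds for~$w$. In an optimal layout, pick a label $a\in K$ that crosses the fewest labels of $X\setminus K$. Move the children of $v$ that form $K$, in their present order, to the place of the one that contains~$a$. Do the same at~$w$. Crossings within $K$ and within $X\setminus K$ are unchanged. Every label of $K$ now crosses exactly those labels of $X\setminus K$ that $a$ crossed before. So the new layout is optimal, and $K$ is an interval in both orders. We add $K$ as a cluster to both trees.

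After fewer than $n$ such steps, every graph $G(v,w)$ has at most two closed components. Its open $S$-vertices are disjoint intervals of $\sigma$ that are mixed with respect to $L(w)$. By Lemma~\ref{lem:sqrt}(b) there are at most $q$ of them, and likewise at most $q$ open $T$-vertices.
\end{proof}

A layout of the new trees is also a layout of the old ones. From now on, $S$ and $T$ are the new trees and $(\sigma,\tau)$ is an optimal layout for them.

\paragraph{A binary decomposition.}
The following construction is used only in the analysis. For each non-root node $u$ of $S$, pick a label $\rep(u)\in L(u)$. Let $\rho$ be the order compatible with $S$ in which the children $u$ of every node are sorted by $\tau(\rep(u))$.

\begin{lemma}\label{lem:rho}
The labels $\rep(u)$ can be picked such that $\cross(\rho,\sigma)\le k$ and $\cross(\rho,\tau)\le2k$.
\end{lemma}

\begin{proof}
Pick them independently and uniformly at random. Two siblings $u$ and $u'$ contribute $|L(u)|\,|L(u')|$ to $\cross(\rho,\sigma)$ if $\rep(u)$ and $\rep(u')$ cross in $(\sigma,\tau)$, and nothing otherwise. Their expected contribution is thus the number of crossings between $L(u)$ and $L(u')$ in $(\sigma,\tau)$. Hence $\cross(\rho,\sigma)$ has expectation $\cross(\sigma,\tau)\le k$. The second bound follows from the first by the triangle inequality.
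\end{proof}

Fix such a choice. A \emph{prefix} of an inner node $w$ of $T$ is the union of its first $j$ children in the order $\tau$, for some $j\ge1$. In particular, $L(w)$ is a prefix. For an inner node $v$ of $S$ and an interval $Q$ of $\tau$, let
\[
I_v(Q)=\bigcup\,\{L(u) : u\text{ is a child of }v\text{ and }\rep(u)\in Q\}.
\]
This is an interval of~$\rho$. A \emph{piece} is a singleton or a non-empty set $I_v(Q)$ with $Q$ a prefix. All clusters of $S$ are pieces, since $L(v)=I_v(X)$. Hence a non-empty set $I_v(Q)$ is also a piece if $Q$ is a singleton.

Every piece $I$ with at least two labels is the disjoint union of two pieces. To see this, note that if $I=I_v(Q)$ consists of a single child $u$ of $v$, we can write it as $I_u(X)$. So we may assume that $I$ consists of at least two children of~$v$. Take a smallest prefix $Q$ with $I=I_v(Q)$. It has at least two labels, so it is the disjoint union of two sets $Q_1$ and $Q_2$, each a prefix or a singleton. By minimality, $I_v(Q_1)$ and $I_v(Q_2)$ are both non-empty, and they partition~$I$.

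Splitting $X$ recursively in this way yields a binary tree $R$ whose clusters are pieces, and thus intervals of~$\rho$. We do not know $R$, but we can list candidates for its clusters.

\begin{lemma}\label{lem:family}
In $k^{O(\sqrt k)}n^{O(1)}$ time we can compute a family $\mathcal I$ of subsets of $X$ that contains all pieces.
\end{lemma}

\begin{proof}
We include all singletons. Fix $v$, $w$, and a prefix $Q$ of~$w$. We show how to recover $I=I_v(Q)$ from $v$, $w$, and one of $k^{O(\sqrt k)}n^{O(1)}$ guesses. The algorithm tries all of them.

\emph{A graph of small degree.}
From $G(v,w)$, delete every vertex that is contained in a neighbor. If two adjacent vertices are equal as sets, delete only the $S$-vertex. Call the result~$G$. A deleted vertex had degree one, and its neighbor survives. So $G$ has at most $2q+2$ components. The neighbors of a vertex $y$ of $G$ are disjoint intervals of one order, and they are mixed with respect to $y$, which is an interval of the other order. By Lemma~\ref{lem:sqrt}(b), the degrees in $G$ are at most~$q$.

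Represent each edge of $G$ by a label in the intersection of its endpoints. No other vertex contains this label. Call the edge \emph{clean} if its label has no crossing in $(\sigma,\tau)$. At most $2k$ edges are not clean. The label of a clean edge has the same position in both orders, and every other label lies on the same side of it in both orders. Since vertices are intervals and adjacent vertices intersect, we have the following property.
\begin{quote}
$(\ast)$ If a path in $G$ avoids both endpoints of a clean edge $e$, then all labels in its vertices lie on the same side of~$e$.
\end{quote}
The \emph{ball} of a vertex $z$ is the set of vertices at distance at most $2k+1$ from~$z$. If $z$ is an endpoint of a clean edge $f$, its ball has size $O(kq)$. Indeed, let $g$ be a clean edge at a vertex $y$ of the ball. By $(\ast)$, every clean edge between $f$ and $g$ has an endpoint on a fixed shortest path from $z$ to~$y$. So there are at most $(2k+2)q$ such edges. Hence only $O(kq)$ clean edges, and at most $2k$ other edges, touch the ball.

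\emph{Locating the end of $Q$.}
Let $p$ be the last position of $Q$ in~$\tau$. Let $P_\sigma$ and $P_\tau$ consist of the first $p$ labels of $\sigma$ and $\tau$, respectively, and let $\Delta$ be their symmetric difference. Then $P_\tau\cap L(w)=Q$, and $|\Delta|\le q$ by Lemma~\ref{lem:sqrt}(a). Let $f_1$ be the last clean edge with position at most $p$, and let $f_2$ be the first clean edge with position greater than~$p$. Let $z_i$ be an endpoint of~$f_i$. At most one $S$-vertex $z_0$ of $G$ is mixed with respect to~$P_\sigma$. Any of these objects that does not exist is simply omitted below.

Let $U$ consist of $z_0$, the balls of $z_1$ and $z_2$, the open vertices, and the vertices of all components of $G$ with at most $2k$ edges. Then $|U|=O(kq)$. We guess $z_0,z_1,z_2$, which determines $U$, and we discard guesses that violate this bound.

We claim that every vertex $y$ of $G$ that meets $\Delta$ lies in~$U$. If the component of $y$ has no clean edge, this is clear. Otherwise take a shortest path from $y$ to the set of endpoints of clean edges, and let $g$ be a clean edge at its last vertex. The path has no clean edge, so its length is at most~$2k$. A label of $\Delta$ has position at most $p$ in one order and greater than $p$ in the other, so it lies after $f_1$ and before~$f_2$. Thus either $g\in\{f_1,f_2\}$, or one of $f_1,f_2$ separates $g$ from a label of~$y$. In both cases the path contains an endpoint of $f_1$ or $f_2$; in the second case this follows from~$(\ast)$. So $y$ lies in one of the two balls.

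\emph{Recovering $I$.}
Color an $S$-vertex of $G$ red if it is contained in $P_\sigma$, and a $T$-vertex red if it is contained in~$P_\tau$. Color all other vertices blue. A blue $T$-vertex is disjoint from $P_\tau$, and a blue $S$-vertex other than $z_0$ is disjoint from~$P_\sigma$. So a bichromatic edge is incident to $z_0$ or has its label in~$\Delta$. Hence there are at most $2q$ bichromatic edges, all among the $O(kq^2)$ edges incident to~$U$. We guess these edges and the color of one vertex in each component. This determines the coloring.

Let $u$ be an $S$-vertex of $G$ that is not open, differs from $z_0$, and does not meet~$\Delta$. Then
\[
u\text{ is red}\iff\rep(u)\in P_\sigma\iff\rep(u)\in P_\tau\iff\rep(u)\in Q.
\]
So $I$ contains exactly the red $S$-vertices of $G$, up to at most $2q+1$ exceptions, all of which lie in~$U$. We guess the exceptions. A deleted $S$-vertex belongs to $I$ if and only if its neighbor is red. Children of $v$ that do not meet $L(w)$ do not belong to~$I$. This determines~$I$. The number of guesses is $O(n^3)\cdot(kq)^{O(q)}=k^{O(\sqrt k)}n^3$.
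\end{proof}

\paragraph{Compatibility as a cost.}
For nodes $y$ and $z$ of the same tree, let $\dep(y,z)$ be the number of nodes on the path from $\lca(y,z)$ to the root, and let $\dep(y)=\dep(y,y)$. For an arbitrary order $\pi$, let $\score_T(\pi)$ be the sum of $\dep(a,b)$, taken in $T$, over the $n-1$ pairs of consecutive labels $a,b$. An inner node $w$ is counted once for each consecutive pair in $L(w)$. It is thus counted at most $|L(w)|-1$ times, with equality if and only if $L(w)$ is an interval. So the orders of maximum score are exactly those compatible with~$T$. Define $\score_S$ in the same way, and put
\[
\Phi(\pi,\pi')=\cross(\pi,\pi')-n^2\bigl(\score_S(\pi)+\score_T(\pi')\bigr).
\]
Since $\cross<n^2$, the pairs of orders that minimize $\Phi$ are exactly the optimal layouts.

\paragraph{Frames.}
We view a layout as placing each label $a$ at the \emph{point} $(\sigma(a),\tau(a))$. More generally, a \emph{placement} of $I\subseteq X$ maps $I$ to points of $\{1,\dots,n\}^2$ such that no two labels get the same first coordinate or the same second coordinate. Two points \emph{cross} if the two coordinates rank them differently.

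Consider a layout, a set $I$, and a range $[l,r]$ of $|I|$ positions. The point of a label in $I$ is an \emph{inner stray} if it lies outside the square $[l,r]^2$. The point of a label not in $I$ is an \emph{outer stray} if at least one of its coordinates lies in $[l,r]$. The \emph{frame} of $I$ consists of $[l,r]$ and the two sets of stray points. It does not record which labels occupy these points. A frame is \emph{tame} if it has at most $10\sqrt k$ strays and each of their coordinates is within distance $2k$ of $l$ or of~$r$. For a given $I$, there are at most $k^{O(\sqrt k)}n$ tame frames.

For a cluster $I$ of $R$ we always use the range $[l,r]=\rho(I)$. Its frame in $(\sigma,\tau)$ is tame. Indeed, the label of a stray is displaced for $(\rho,\sigma)$ or for $(\rho,\tau)$, so by Lemmas~\ref{lem:sqrt} and~\ref{lem:rho} there are at most $4\sqrt k+4\sqrt{2k}\le10\sqrt k$ strays. The three positions of such a label in $\rho$, $\sigma$, and $\tau$ differ by at most~$2k$. One of them lies in $[l,r]$ and one does not, so all three are within distance $2k$ of $l$ or of~$r$.

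In each of the two orders, the frame determines the set of positions taken by $I$: start with $[l,r]$, remove the coordinates of the outer strays, and add those of the inner strays. A placement of $I$ \emph{fits} the frame if it uses exactly these positions and its points outside $[l,r]^2$ are exactly the inner strays. A \emph{seam} of an order is a pair of consecutive positions of which exactly one is taken by~$I$. A tame frame has $O(\sqrt k)$ seams.

\paragraph{Proxies.}
The scores couple $I$ to the other labels only at the seams. Recording the outside label at each seam would give $n^{O(\sqrt k)}$ possibilities, which is too many. We record a substitute instead. Fix one of the two trees, and let $a\in I$ and $c\notin I$ be the labels at a seam of the corresponding order. A node $z$ of the tree is a \emph{proxy} for this seam if
\begin{equation}\label{eq:proxy}
\dep(a',c)-\dep(a,c)\ \ge\ \dep(a',z)-\dep(a,z)\qquad\text{for all }a'\in I.
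\end{equation}
In words, $z$ never overestimates the gain from replacing $a$ by~$a'$. Let $\kappa=8k+6$. With $w$ ranging over the nodes of the tree that are mixed with respect to $I$, define
\begin{align*}
N(I)={}&\{\lca(L(w)\cap I) : |L(w)\cap I|\le\kappa\ \text{ or }\ |I\setminus L(w)|\le\kappa\}\\
&\cup\ \{\lca(L(w)\setminus I) : |L(w)\setminus I|\le\kappa\}.
\end{align*}
This set depends only on $I$ and the tree.

\begin{lemma}\label{lem:proxy}
Suppose that $I$ has a tame frame in some layout. Then, for each of the two trees, $|N(I)|=O(k^{3/2})$. Moreover, there is a set $N'$ of at most two nodes of the tree such that every seam of the corresponding order has a proxy in $N(I)\cup N'$.
\end{lemma}

\begin{proof}
The cluster of a mixed node is an interval and hence contains a seam. So the mixed nodes are covered by $O(\sqrt k)$ paths to the root. Along such a path the sets $L(w)\cap I$ are nested, and thus determined by their sizes. The same holds for the sets $L(w)\setminus I$. So each path contributes at most $3(\kappa+1)$ nodes to $N(I)$.

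Now let $a\in I$ and $c\notin I$ be the labels at a seam, and let $w=\lca(a,c)$. We show that each of the nodes $w$, $\lca(L(w)\setminus I)$, and $\lca(L(w)\cap I)$ is a proxy. If $z$ is one of the first two, it lies on the path from $c$ to~$w$. Then $\dep(a,z)=\dep(a,c)$ and $\dep(a',z)\le\dep(a',c)$, which gives~\eqref{eq:proxy}. Let $z=\lca(L(w)\cap I)$. For $a'\in L(w)$, the right-hand side of~\eqref{eq:proxy} is zero and the left-hand side is non-negative. For $a'\notin L(w)$, we have $\dep(a',z)=\dep(a',c)$ and $\dep(a,z)\ge\dep(w)=\dep(a,c)$. So \eqref{eq:proxy} holds again.

It remains to show that, over all seams, at most two distinct nodes $w$ satisfy none of the three size conditions in the definition of $N(I)$. These nodes form~$N'$. Let $Z_l$ and $Z_r$ be the sets of positions within distance $2k+1$ of $l$ and of $r$, respectively. Their union has size at most $\kappa$ and contains all seams. The other positions form a left, a middle, and a right part, each possibly empty. The set $I$ takes all middle positions and no left or right position. Let $W$ be the range of positions of $L(w)$. If $W$ misses the middle part, then $|L(w)\cap I|\le\kappa$. If $W$ contains the middle part, then $|I\setminus L(w)|\le\kappa$. If $W$ misses the left and the right part, then $|L(w)\setminus I|\le\kappa$.

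In the remaining case, $W$ starts in the left part and ends in the middle part, or it starts in the middle part and ends in the right part. In the first situation, $W$ contains $Z_l$ and misses $Z_r$, so the seam lies in~$Z_l$. As $w=\lca(a,c)$, it is then the lowest node whose cluster occupies all of~$Z_l$. In the second situation, $w$ is the lowest node whose cluster occupies all of~$Z_r$.
\end{proof}

A \emph{template} for $I$ consists of a tame frame and, for each seam of either order, a node of the corresponding tree. In each tree we allow at most two distinct nodes outside $N(I)$. If both sets $N(I)$ obey the bound of Lemma~\ref{lem:proxy}, then there are at most $k^{O(\sqrt k)}n^5$ templates, and we can enumerate them.

Given a template and a placement of $I$ that fits its frame, we define two numbers. Let $\gamma$ be the number of crossing pairs among the points of the placement and the outer strays. Let $\delta$ be the sum, over both orders and taken in the corresponding trees, of
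\begin{itemize}
\item $\dep(a,b)$ for all pairs of labels $a,b\in I$ at consecutive positions, and
\item $\dep(a,z)$ for all seams, where $a$ is the label of $I$ at the seam and $z$ is the node that the template assigns to the seam.
\end{itemize}
The \emph{local cost} of the placement is $\gamma-n^2\delta$.

\begin{lemma}\label{lem:exchange}
Suppose that $I$ has a tame frame in an optimal layout. Consider a template with this frame that assigns a proxy to every seam. If we replace the placement of $I$ by one that fits the frame and has no larger local cost, we obtain an optimal layout.
\end{lemma}

\begin{proof}
Both placements use the same positions, so we obtain a pair of orders. We first show that $\cross$ changes by the same amount as~$\gamma$. The pairs not counted in $\gamma$ involve the point $y$ of a label outside $I$ that is not a stray. The only points that change lie in $[l,r]^2$, and their number stays the same. Neither coordinate of $y$ lies in $[l,r]$, so $y$ crosses either all points of this square or none. Thus the number of uncounted crossings is unchanged.

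Next, $\score_S+\score_T$ increases by at least as much as~$\delta$. Indeed, terms for two labels outside $I$ do not change, terms for two labels in $I$ occur in $\delta$, and for the seams we have~\eqref{eq:proxy}. Hence $\Phi$ does not increase. So the new pair minimizes $\Phi$ and is an optimal layout.
\end{proof}

\paragraph{Dynamic program.}
We compute the family $\mathcal I$ of Lemma~\ref{lem:family} and discard the sets that violate the size bound of Lemma~\ref{lem:proxy}. All clusters of $R$ remain. In order of increasing size, we compute for each $I\in\mathcal I$ a table $\mathcal P(I)$ of placements. The table of a singleton holds all its $n^2$ placements. For a larger set $I$, a \emph{candidate} is a placement that is the union of an entry of $\mathcal P(I_1)$ and an entry of $\mathcal P(I_2)$, where $I_1,I_2\in\mathcal I$ partition~$I$. For each template for $I$ we store a candidate of minimum local cost among those that fit its frame, if there are any. We return an entry of $\mathcal P(X)$ that minimizes~$\Phi$.

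\begin{theorem}\label{thm:general}
There is a deterministic $2^{O(\sqrt k\log k)}n^{O(1)}$-time algorithm that, given two trees of arbitrary degree with $n$ leaves each, finds an optimal layout or correctly reports that every layout has more than $k$ crossings.
\end{theorem}

\begin{proof}
The running time is polynomial in $n$, in $|\mathcal I|$, and in the number of templates per set. For correctness, we go through the clusters of $R$ bottom-up, starting with the singletons. A cluster is \emph{active} if we have visited it but not its parent. We maintain an optimal layout with two properties: the placement of each active cluster occurs in its table, and the frame of each unvisited cluster is tame. The order $\rho$ and the tree $R$ stay fixed. Initially, $(\sigma,\tau)$ has both properties.

When we visit a cluster $I$, its two children are active, so its current placement is a candidate. By Lemma~\ref{lem:proxy}, there is a template that consists of the current frame of $I$ and a proxy for each seam. We substitute the placement stored for this template. By Lemma~\ref{lem:exchange}, the layout remains optimal.

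The other active clusters are disjoint from $I$ and keep their placements. Let $I'$ be an unvisited cluster. Either $I\subseteq I'$ and $\rho(I)\subseteq\rho(I')$, or the two sets are disjoint and so are their ranges. The substitution changes only points in the square $\rho(I)^2$. In both cases, a label of $I$ at such a point does not give a stray of~$I'$. At the other points of $I$, the labels may change but remain in~$I$. So the frame of $I'$ is unchanged. After visiting the root of $R$, we have an optimal layout in $\mathcal P(X)$.
\end{proof}

\paragraph{Generalized tanglegrams.}
In generalized TL, the two trees have separate leaf sets that are joined by a bipartite graph. Edges with a common endpoint do not cross. If both trees are stars, this is 2SCM.

\begin{corollary}
Generalized TL can be solved in $2^{O(\sqrt k\log k)}N^{O(1)}$ time, where $N$ is the size of the input and $k$ bounds the number of crossings.
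\end{corollary}

\begin{proof}
Use the edges of the bipartite graph as labels. Give each leaf one child per incident edge, remove subtrees without labels, and suppress nodes with one child. A layout of the new instance induces a drawing of the original one with no more crossings. Conversely, given a drawing, sort the edges at each leaf by the positions of their other endpoints. Then edges with a common endpoint do not cross, so we get a layout with the same number of crossings. Now apply Theorem~\ref{thm:general}.
\end{proof}

\section{Open Problems}

For binary trees, Theorems~\ref{thm:lower} and~\ref{thm:binary} match up to the constant in the exponent. We have made no attempt to optimize this constant, and it would be interesting to see whether the algorithm can be made practical. Can the factor $n^3$ be reduced to~$n$?

For arbitrary trees, the exponents in our two bounds differ by a factor of $\log k$. Is $2^{O(\sqrt k)}n^{O(1)}$ time possible, at least when one of the trees is binary? We also do not know whether TL for arbitrary trees has a polynomial kernel.

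\end{document}
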